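\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hS}{\widehat S}

\begin{document}
\title{Exact Rate of Convergence and Critical Behavior\\ in a Stochastic SIR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a stochastic SIR model, with possibly degenerate diffusion, at and above its threshold $\lambda=0$. For all sufficiently small $\lambda>0$ and every initial value, it determines the exact exponential rate of convergence in total variation to the invariant measure. The rate is the Legendre transform of a moment Lyapunov exponent of the disease-free dynamics. Its asymptotic form as $\lambda\downarrow0$ is computed explicitly, and its order changes when the noise intensity passes a critical level. It is also shown that the formula fails far above the threshold. At $\lambda=0$ the solution is proved to be null recurrent, and the rescaled logarithm of the infective class has a half-normal or Mittag-Leffler limit.

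\medskip
\noindent{\bf Running Title.} Exact Rate in a Stochastic SIR Model
\end{abstract}

\section{Introduction}\label{sec:int}
The SIR model, which goes back to Kermack and McKendrick, divides a population into susceptible, infective, and removed individuals. In a randomly fluctuating environment, the sizes of these classes are often described by
\begin{equation}\label{sir}
\begin{cases}
dS=(\alpha-\beta SI-\mu S)dt+\sigma_1S\,dB_1,\\
dI=(\beta SI-(\mu+\rho+\gamma)I)dt+\sigma_2I\,dB_2,\\
dR=(\gamma I-\mu R)dt+\sigma_3R\,dB_3.
\end{cases}
\end{equation}
Here $\alpha,\beta,\mu,\rho,\gamma$ are the rates of birth, contact, natural death, death from the disease, and recovery. If the three Brownian motions coincide, the diffusion is degenerate. Dieu, Nguyen, Du, and Yin \cite{DNDY} showed that the fate of the disease is decided by the sign of
\[
\lambda=\frac{\alpha\beta}{\mu}-\Big(\mu+\rho+\gamma+\frac{\sigma_2^2}2\Big).
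\]
It dies out exponentially fast if $\lambda<0$. If $\lambda>0$, the law of $(S(t),I(t))$ approaches an invariant measure $\pi^*$ faster than any power of $t$. They did not treat $\lambda=0$.

This classification has since been extended to general incidence rates \cite{DN} and to SIRS models \cite{NYZ}. The persistence theories of Hening and Nguyen \cite{HN} and Bena\"im \cite{Ben} give exponential ergodicity for large classes of such systems, but do not identify the exponent. General results on extinction are in \cite{FS,BHT}. For critical models, the method of Nguyen and Strickler \cite{NS} gives extinction in time average; it does not decide between recurrence and transience, and it gives no rate. Null recurrence at a vanishing Lyapunov exponent was proved by Baxendale \cite{Bax} for diffusions near a fixed point, where the process on the boundary lives on a sphere. For \eqref{sir}, the process on the boundary is unbounded and may have infinite variance.

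Our goal is to find the true rate of convergence and to settle the critical case. For small $\lambda>0$ and every initial value $x$, we prove in Theorem \ref{main} that
\[
\frac1t\ln\|P(t,x,\cdot)-\pi^*\|\to-\kappa(\lambda)
\quad\text{and}\quad
e^{\kappa(\lambda)t}\|P(t,x,\cdot)-\pi^*\|\to0,
\]
where $\kappa(\lambda)$ is defined in \eqref{kappa} from the disease-free equation. Up to an explicit constant, $\kappa(\lambda)$ behaves like
\[
\lambda^2\ \text{ if }\sigma_1^2<2\mu,\qquad
\frac{\lambda^2}{\ln(1/\lambda)}\ \text{ if }\sigma_1^2=2\mu,\qquad
\lambda^{1+\sigma_1^2/(2\mu)}\ \text{ if }\sigma_1^2>2\mu.
\]
The restriction on $\lambda$ cannot be removed (Proposition \ref{far}). For $\lambda=0$, Theorem \ref{crit} shows that $I(t)\to0$ in probability although arbitrarily large outbreaks recur, and it gives the limit law of $\ln I(t)$. To our knowledge, these results are new for both degenerate and non-degenerate noise.

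Several tools come from earlier work. Lyapunov functions built from moment Lyapunov exponents go back to \cite{BS,Bax}. We use Nummelin's splitting \cite{Num} and, as in classical renewal theory, Wiener's lemma. For stochastically ordered processes, sharp rates follow from the return time to the minimal state \cite{LMT}. The SIR system is not ordered, and the main difficulty is to exclude complex roots of the renewal equation that would slow down the convergence. We do so by passing to a scaling limit, which is a reflected L\'evy process.

Section \ref{sec:thr} develops estimates near the boundary and then treats $\lambda=0$ and $\lambda>0$ in turn. Section \ref{sec:ex} discusses the scope of the results and gives examples.

\section{Behavior At and Above the Threshold}\label{sec:thr}
Let $B_1,B_0$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Let $r\in[-1,1]$ and $B_2=rB_1+\sqrt{1-r^2}B_0$; the degenerate model of \cite{DNDY} is $r=1$. With $m=\mu+\rho+\gamma$, the first two equations of \eqref{sir} read
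\begin{equation}\label{model}
\begin{cases}
dS=(\alpha-\beta SI-\mu S)dt+\sigma_1S\,dB_1,\\
dI=(\beta S-m)I\,dt+\sigma_2I\,dB_2.
\end{cases}
\end{equation}
We assume $\alpha,\beta,\mu,m,\sigma_1>0$ and $\sigma_2\in\R$. For each initial value $x=(u,v)\in\R_+^{2,\circ}=(0,\infty)^2$, the solution $X=(S,I)$ stays in $\R_+^{2,\circ}$. Denote its generator by $L$ and its transition probability by $P(t,x,\cdot)$. Put
\[
c_1=\mu+\frac{\sigma_1^2}2,\quad c_2=m+\frac{\sigma_2^2}2,\quad
a=1+\frac{2\mu}{\sigma_1^2},\quad b=\frac{2\alpha}{\sigma_1^2},\quad p=a\wedge2,\quad\mu_0=\mu\wedge m .
\]
We fix all parameters except $m$, assume $m_c:=\alpha\beta/\mu-\sigma_2^2/2>0$, and let $\lambda=m_c-m$ range over $[0,m_c)$. Constants $C$ depend only on the fixed parameters and a positive lower bound for $m$. In particular, they are uniform as $\lambda\downarrow0$.

Let $\Phi(s,t)=\exp\{-c_1(t-s)+\sigma_1(B_1(t)-B_1(s))\}$. It\^o's formula and $L(u+v)\le\alpha-\mu_0(u+v)$ give, for $s\le t$,
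\begin{gather}
S(t)=\Phi(s,t)e^{-\beta\int_s^tI}S(s)+\alpha\int_s^t\Phi(s',t)e^{-\beta\int_{s'}^tI}ds',\label{voc}\\
\E_x(S+I)(t)\le(u+v)e^{-\mu_0t}+\frac{\alpha}{\mu_0},\qquad
\PP_x\Big\{\max_{[0,t]}(S+I)\ge y\Big\}\le\frac{u+v+\alpha t}y,\label{size}\\
\ln I(t)-\ln I(s)\ge-c_2(t-s)+\sigma_2(B_2(t)-B_2(s)).\label{drop}
\end{gather}
Let $\hS=\hS_u$ solve the boundary equation $d\hS=(\alpha-\mu\hS)dt+\sigma_1\hS\,dB_1$ with $\hS(0)=u\ge0$. It is given by \eqref{voc} with $I=0$, so $S\le\hS$. Its law converges to the measure $\mu^*$ with density $f^*(y)=b^ay^{-a-1}e^{-b/y}/\Gamma(a)$. Define
\begin{gather*}
Z_u(t)=\beta\int_0^t\Big(\hS_u(s)-\frac\alpha\mu\Big)ds+\sigma_2B_2(t),\qquad Y(t)=Y_u(t)=\lambda t+Z_u(t),\\
A(s,t)=\alpha\beta\iint_{s<s_1<s_2<t}\Phi(s_1,s_2)\,ds_1ds_2-\frac{\alpha\beta}\mu(t-s).
\end{gather*}
Thus $ve^{Y(t)}$ solves the equation for $I$ with $\hS$ in place of $S$, and
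\[
Y_u(t)\ge Z_0(t)=A(0,t)+\sigma_2B_2(t).
\]
Since $A(0,t)\ge A(0,s)+A(s,t)$, the function $t\mapsto\ln\E e^{-\theta Z_0(t)}$ is subadditive for $\theta>0$. We can therefore define
\begin{equation}\label{kappa}
H(\theta)=\lim_{t\to\infty}\frac1t\ln\E e^{-\theta Z_0(t)},\qquad
\Lambda(\theta)=H(\theta)-\lambda\theta,\qquad
\kappa=\kappa(\lambda)=-\inf_{\theta>0}\Lambda(\theta).
\end{equation}
The function $H$ is nonnegative, convex, and independent of $\lambda$. Finally, put
\begin{equation}\label{cstar}
c_*=\begin{cases}
\dfrac{\sigma_2^2}2+\dfrac{r\sigma_1\sigma_2\alpha\beta}{\mu^2}+\dfrac{\alpha^2\beta^2\sigma_1^2}{\mu^3(2\mu-\sigma_1^2)}&\text{if }a>2,\\[3mm]
8\alpha^2\beta^2/\sigma_1^6&\text{if }a=2,\\[1mm]
\dfrac{\sigma_1^2\,\Gamma(2-a)}{2(a-1)\Gamma(a)^2}\Big(\dfrac{4\alpha\beta}{\sigma_1^4}\Big)^a&\text{if }a<2.
\end{cases}
\end{equation}
This constant is positive, since for $a>2$ we have $2c_*=\int(r\sigma_2+\beta\sigma_1y/\mu)^2\mu^*(dy)+(1-r^2)\sigma_2^2$.

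\subsection{Estimates near the boundary}
\begin{lem}\label{eig}
There are $\theta_0\in(0,\frac12]$ and probability densities $\eta_\theta$, $0<\theta\le\theta_0$, such that
\[
h_\theta(u)=\int_0^\infty e^{-\theta\beta uy/\alpha}\eta_\theta(y)dy,\quad
V_\theta(u,v)=v^{-\theta}h_\theta(u),\quad g_\theta(u,v)=-\beta uh_\theta'(u)v^{1-\theta}
\]
have the following properties.
\begin{enumerate}
\item[\rm(i)] The process $e^{-\theta Z_u(t)-tH(\theta)}h_\theta(\hS_u(t))$ is a martingale. Moreover, $LV_\theta=\Lambda(\theta)V_\theta+g_\theta$ and $0<g_\theta\le\beta v^{1-\theta}$.
\item[\rm(ii)] $1-C\theta u\le h_\theta(u)\le1$, and $V_\theta\le CV_{\theta'}^{\theta/\theta'}$ for $\theta<\theta'\le\theta_0$.
\item[\rm(iii)] $H(\theta)$ and $\eta_\theta\in L^1$ extend holomorphically to a complex neighborhood of $(0,\theta_0]$.
\item[\rm(iv)] As $\theta\downarrow0$, $H(\theta)\sim c_*\theta^p$ if $a\ne2$, and $H(\theta)\sim c_*\theta^2\ln(1/\theta)$ if $a=2$.
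\end{enumerate}
\end{lem}

\begin{proof}
We use an integral operator that commutes with a differential operator, as in Whittaker's treatment of Mathieu functions. Put $c=\theta\beta/\alpha$, $\mu_\theta=\mu+r\sigma_1\sigma_2\theta$, and $a_\theta=1+2\mu_\theta/\sigma_1^2$. Take $\theta_0$ so small that $\mu_\theta\ge\mu/2$. Let $f_\theta$ be $f^*$ with $a_\theta$ in place of $a$. It has mean $\alpha/\mu_\theta$, and
\begin{equation}\label{fp}
\big(\tfrac12\sigma_1^2u^2f_\theta\big)'=(\alpha-\mu_\theta u)f_\theta.
\end{equation}
The operator $\cK\eta(u)=f_\theta(u)\int_0^\infty e^{-cuy}\eta(y)dy$ is compact on $L^1(0,\infty)$, because its kernel is a continuous $L^1$-valued function of $y\in[0,\infty]$. The kernel is strictly positive. By Jentzsch's theorem \cite[Theorems V.5.2, V.6.6]{Sch}, the spectral radius $k_\theta$ is a positive, algebraically simple eigenvalue, with a probability density $\eta_\theta$ as eigenvector. Thus $\eta_\theta=h_\theta f_\theta/k_\theta$. Since $\cK$ is holomorphic in $\theta$, so is $\eta_\theta$ \cite[Chapter VII]{Kato}.

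As $f_\theta$ vanishes to infinite order at $0$, the function $h=h_\theta$ decays faster than any power. Hence $\eta_\theta$ has all moments, and $h$ is smooth on $[0,\infty)$ with rapidly decreasing derivatives. Let
\[
\cA=\tfrac12\sigma_1^2u^2\partial_u^2+(\alpha-\mu_\theta u)\partial_u-\theta\beta u .
\]
By \eqref{fp}, $\cA$ is symmetric with respect to $f_\theta$. Also,
\[
\cA e^{-cuy}=\big(\tfrac12\sigma_1^2c^2u^2y^2+\mu_\theta cuy-\theta\beta(u+y)\big)e^{-cuy}
\]
is symmetric in $u$ and $y$. Integration by parts therefore gives $\cK(f_\theta\cA h)=k_\theta f_\theta\cA h$. By simplicity, $\cA h$ is a multiple of $h$, and evaluation at $u=0$ shows that the factor is $-\theta\beta\int y\eta_\theta$. It\^o's formula now gives (i) with $H$ replaced by
\[
\widetilde H(\theta)=\frac{\sigma_2^2\theta^2}2+\theta\beta\Big(\frac\alpha\mu-\int y\eta_\theta(y)dy\Big).
\]
Here the local martingale is a martingale because $-Z_u(t)\le Ct+|\sigma_2B_2(t)|$, and the bound on $g_\theta$ follows from $se^{-s}\le1$.

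Since $h$ decreases, $\eta_\theta$ is stochastically smaller than $f_\theta$. Thus $h(u)\ge1-\theta\beta u/\mu_\theta$, and so $k_\theta\to1$ and $\eta_\theta\to f^*$ as $\theta\downarrow0$. We decrease $\theta_0$ so that $\eta_\theta\le2f_\theta$ everywhere and $\eta_\theta\ge f_\theta/2$ on $(0,1]$. With $q=\theta'/(\theta'-\theta)$, monotonicity in $y$ and H\"older's inequality yield
\[
h_\theta(u)\le C\int_0^1e^{-cuy}\eta_\theta(y)dy
\le Ch_{\theta'}(u)^{\theta/\theta'}\Big(\int_0^1\Big(\frac{\eta_\theta}{\eta_{\theta'}}\Big)^q\eta_{\theta'}\Big)^{1/q}.
\]
The last factor is bounded, since $\eta_\theta/\eta_{\theta'}\le Cy^{-C(\theta'-\theta)}$ on $(0,1]$. This proves (ii).

Using \eqref{fp} to integrate $\int(\alpha-\mu_\theta u)hf_\theta$ by parts, we obtain
\begin{equation}\label{Hformula}
\frac{\widetilde H(\theta)}{\theta^2}=\frac{\sigma_2^2}2+\frac{r\sigma_1\sigma_2\alpha\beta}{\mu\mu_\theta}
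+\frac{\beta^2\sigma_1^2}{2\alpha\mu_\theta k_\theta}\int_0^\infty y\eta_\theta(y)\int_0^\infty u^2e^{-cuy}f_\theta(u)\,du\,dy.
\end{equation}
Note that $c^{a_\theta-a}\to1$. For fixed $y$, the inner integral is thus asymptotic to
\[
\frac{b^2}{(a-1)(a-2)},\qquad b^2\ln\frac1\theta,\qquad\frac{b^a\Gamma(2-a)}{\Gamma(a)}(cy)^{a-2}
\]
when $a>2$, $a=2$, $a<2$, respectively. After division by $1$, $\ln(1/\theta)$, $c^{a-2}$, respectively, it is at most $C(1+1/y)$. Dominated convergence in \eqref{Hformula}, with $\int yf^*=\alpha/\mu$ and $\int y^{a-1}f^*=b^{a-1}/\Gamma(a)$, gives (iv) for $\widetilde H$. We may thus assume $\widetilde H>0$ on $(0,\theta_0]$.

Finally, $\frac12\sigma_2^2\theta^2-\theta\beta(u-\alpha/\mu)\le C_\theta h(u)$, because the left side is negative for large $u$. It\^o's formula and the martingale give
\[
e^{t\widetilde H(\theta)}\le\E e^{-\theta Z_0(t)}\le1+C_\theta\int_0^te^{s\widetilde H(\theta)}ds.
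\]
Hence $\widetilde H=H$, and (iii) follows from \eqref{Hformula} or from $\int y\eta_\theta=k_\theta^{-1}\int yh_\theta f_\theta$.
\end{proof}

By (iv), $H(s\theta)/H(\theta)\to s^p$ as $\theta\downarrow0$, and $\theta^2\le CH(\theta)$ for small $\theta$. Put
\[
\Xi(t)=\max_{s\le t}\big(-A(0,s)\big)+\max_{s\le t}\big(-\sigma_2B_2(s)\big),
\]
so that $\min_{[0,t]}Y_u\ge-\Xi(t)$ for every $u\ge0$.

\begin{lem}\label{mom}
For all sufficiently small $\theta>0$ and all $t\ge1$,
\[
\E e^{\theta\Xi(t)}\le3e^{CtH(\theta)},\qquad
\E_xI(t)^{-\theta}\le C(v^{-1}\vee t^2)^\theta e^{CtH(\theta)}.
\]
\end{lem}

\begin{proof}
When $A(0,\cdot)$ first reaches a level $-y<0$, its derivative is nonpositive, so $\hS_0\le\alpha/\mu$. Stop at this time the martingale of Lemma \ref{eig} that corresponds to $\sigma_2=0$ and the parameter $4\theta$. By (ii) and (iv),
\[
\PP\Big\{\max_{s\le t}(-A(0,s))\ge y\Big\}\le2e^{-4\theta y+CtH(\theta)}.
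\]
The same bound holds for $-\sigma_2B_2$. Integration and the Cauchy--Schwarz inequality give the first estimate.

Let $t_0$ be the last time in $[0,t]$ at which $I\ge t^{-2}$, with $t_0=0$ if there is none. By \eqref{voc}, $S(s)\ge e^{-\beta/t}\alpha\int_{t_0}^s\Phi(s',s)ds'$ on $[t_0,t]$. Hence $\beta\int_{t_0}^t(S-\alpha/\mu)\ge\min\{A(t_0,t),0\}-C$, and
\[
-\ln I(t)\le\ln(v^{-1}\vee t^2)+C+\max_{s\le t}\big(-A(s,t)\big)+\max_{s\le t}\sigma_2\big(B_2(s)-B_2(t)\big).
\]
The sum of the two maxima is $\Xi(t)$ computed from the reversed Brownian motions $B_i(t)-B_i(t-\cdot)$. The second estimate follows.
\end{proof}

For $\ell\ge0$, let $\xi$ be the L\'evy process without negative jumps such that
\begin{equation}\label{levy}
\E e^{-s\xi(t)}=e^{t(s^p-\ell s)},\quad s\ge0,\qquad\text{and let}\quad\cR(t)=\sup_{[0,t]}\xi-\xi(t).
\end{equation}
It is a $p$-stable process (a Brownian motion if $p=2$) with drift $\ell$.

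\begin{lem}\label{scale}
Let $T_n\to\infty$, $T_nH(\theta_n)=1$, and $\lambda_n\theta_nT_n\to\ell$. Let $u_n$ be bounded, and put $Y_n(t)=\theta_nY_{u_n}(tT_n)$ with $\lambda=\lambda_n$. Then any finite family of values $Y_n(t)$ and suprema $\sup_{[t',t'']}Y_n$ converges in law to the corresponding family for $\xi$.
\end{lem}

\begin{proof}
For $s,t>0$, Lemma \ref{eig} gives $\E[e^{-sY_n(t)}h_{s\theta_n}(\hS(tT_n))]\to e^{t(s^p-\ell s)}$. The factor $h_{s\theta_n}$ can be dropped, since it tends to $1$ in $L^2$ and $e^{-sY_n(t)}$ is bounded in $L^2$ by Lemma \ref{mom}. After an exponential tilt, the continuity theorem for moment generating functions gives $Y_n(t)\Rightarrow\xi(t)$. This holds for every bounded sequence $u_n$, so the Markov property and the tightness of $\hS$ give convergence of finite-dimensional distributions.

Let $E$ be a grid of mesh $\delta$ in $[t',t'']$ containing the endpoints. By the strong Markov property at the first time in $[t',t'']$ at which $Y_n\ge y+\eps$,
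\[
\PP\Big\{\sup_{[t',t'']}Y_n\ge y+\eps,\ \max_EY_n\le y\Big\}\le\PP\{\theta_n\Xi(\delta T_n)\ge\eps\}.
\]
By Lemma \ref{mom} with $\theta=\delta^{-1/p}\theta_n$, the upper limit of the right side is at most $C\exp(-\eps\delta^{-1/p})$. The limit of $\max_EY_n$ lies between $\xi(t')$ and $\sup_{[t',t'']}\xi$. It therefore suffices to sum over a finite set of $y\in\eps\mathbb Z$ that does not depend on $\delta$, and then to let $\delta\to0$.
\end{proof}

The next lemma shows that the nonlinear term acts on $\ln I$ as a reflecting barrier.

\begin{lem}\label{refl}
Let $T\ge2$ and $u+v\le T$. With probability at least $1-CT^{-2}$, for all $t\le T$,
\[
(S+I)(t)\le T^4,\qquad\Big|\ln I(t)-\ln v-Y(t)+\max_{s\le t}\big(\ln v+Y(s)\big)^+\Big|\le C\ln T.
\]
\end{lem}

\begin{proof}
Use \eqref{size}, and apply the exponential martingale inequality from each integer time. With the stated probability, $S+I\le T^4$ on $[0,T]$ and
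\[
|B_i(t)-B_i(s)|\le\frac{c_1}{2\sigma_1}(t-s)+C\ln T,\qquad0\le s\le t\le T,\ i=1,2.
\]
On this event, $\Phi(s,t)\le T^ke^{-c_1(t-s)/2}$ and $\hS\le T^k$ for a constant $k$. Write
\[
\ln I=\ln v+Y-J,\qquad J(t)=\beta\int_0^t(\hS-S),\qquad M(t)=\max_{[0,t]}(\ln v+Y)^+.
\]
As $J$ is nonnegative and nondecreasing and $I\le T^4$, we have $J(t)\ge M(t)-4\ln T$.

For the opposite bound, we use
\begin{equation}\label{diff}
(\hS-S)(s)=\Phi(t_0,s)(\hS-S)(t_0)+\beta\int_{t_0}^s\Phi(s',s)S(s')I(s')ds'.
\end{equation}
If $I<T^{-2k-2}$ on $[0,t]$, then $t_0=0$ gives $J(t)\le\beta^2$. Otherwise, let $t_0$ be the last time in $[0,t]$ at which $I\ge T^{-2k-2}$, and let $t_1=t\wedge(t_0+4kc_1^{-1}\ln T)$. By \eqref{drop}, $\ln I(t_1)\ge-C\ln T$, so $J(t_1)\le M(t)+C\ln T$. By \eqref{diff}, $(\hS-S)(s)\le T^{2k}e^{-c_1(s-t_0)/2}+\beta/T$ on $[t_0,t]$, so $J(t)-J(t_1)\le C$.
\end{proof}

Let $K_M=\{(u,v)\in\R_+^{2,\circ}:u+v\le e^M,\ v\ge e^{-M}\}$. We need a minorization that is uniform in $\lambda$. The use of a constant control is taken from \cite{DNDY}.

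\begin{lem}\label{minor}
Each point of $[0,m_c)$ has a relative neighborhood on which the following holds uniformly in $\lambda$. There are an open disc $G$ with closure in $\R_+^{2,\circ}$ and an $\eps_0>0$ such that
\[
P(1,x,\cdot)\ge\eps_0\nu\quad\text{for }x\in G,
\]
where $\nu$ is the uniform law on $G$. For every $M$, there is an integer $n$ such that $P(n,x,G)$ is bounded away from $0$ on $K_M$.
\end{lem}

\begin{proof}
In the coordinates $(\ln S,\ln I)$ the noise is additive. The solution is therefore a smooth function of $x$, $m$, and the driving path in the uniform norm. Put $s=r\sigma_2$. The path $B_1(t)=\phi t$, $B_0=0$ gives
\[
\dot u=\alpha-\beta uv-(c_1-\sigma_1\phi)u,\qquad\dot v=\beta uv-(c_2-s\phi)v.
\]
For $\phi$ in a nonempty open set, $c_1-\sigma_1\phi$ and $c_2-s\phi$ are positive with product less than $\alpha\beta$. There is then a positive equilibrium $x_*=(u_*,v_*)$, with $\beta u_*=c_2-s\phi$. It attracts $\R_+^{2,\circ}$ by LaSalle's principle, since the classical function $u-u_*\ln u+v-v_*\ln v$ has derivative $-\alpha(u-u_*)^2/(uu_*)$.

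Let $\mathsf J$ be the Jacobian at $x_*$ in logarithmic coordinates, and let $\mathsf e=(\sigma_1,s)^\top$. Then
\[
\det(\mathsf e,\mathsf J\mathsf e)=\sigma_1^2(c_2-s\phi)+\frac{\alpha\beta s(\sigma_1+s)}{c_2-s\phi}-s^2(c_1-\sigma_1\phi).
\]
This is a nonzero constant if $s=0$, is nonconstant if $s=-\sigma_1$, and has a pole otherwise. We choose $\phi$ so that it does not vanish. By Kalman's criterion, there are smooth orthonormal Cameron--Martin directions $\psi_1,\psi_2$ in which the derivatives of $X(1)$, started at $x_*$, span $\R^2$.

Write $B_1=N_1\psi_1+N_2\psi_2+B^\perp$, where $N_1,N_2$ are standard normal and the three terms are independent. Apply the inverse function theorem with parameters to $(N_1,N_2)\mapsto X(1)$. For $(x,m,B^\perp,B_0)$ near the reference values, the conditional law of $X(1)$ dominates a fixed multiple of Lebesgue measure near $x_*$. Wiener measure has full support, so the first assertion follows.

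Restrict $m$ to a compact neighborhood on which the equilibrium stays in $G$. By attraction and full support, each pair $(x,m)$ has a neighborhood on which some $P(n,\cdot,G)$ is bounded below. The first assertion allows us to increase $n$. Compactness finishes the proof, because \eqref{voc}--\eqref{drop} show that the laws $P(1,x,\cdot)$, $x\in K_M$, are tight in $\R_+^{2,\circ}$.
\end{proof}

We now split the chain $X(n)$ as in \cite{Num}. Given the path, each integer $n\ge1$ is declared a \emph{regeneration time}, independently, with probability
\[
\eps_0\mathbf 1_G(X(n-1))\frac{d\nu}{dP(1,X(n-1),\cdot)}(X(n)).
\]
This decision is included in $\F_n$. Given $\F_{n-1}$ and a regeneration at $n$, the law of $X(n)$ is $\nu$. Let $\tau$ be the first regeneration time. Under $\PP_\nu$, the regeneration times form a renewal process with $\PP_\nu\{\tau=1\}=\eps_0$. Let $[0,\lambda_1]$ be the neighborhood of $0$ given by Lemma \ref{minor}.

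\begin{lem}\label{regen}
The following hold uniformly in $\lambda\in[0,\lambda_1]$.
\begin{enumerate}
\item[\rm(i)] For every $M$, $\sup_{x\in K_M}\PP_x\{\tau>n\}\to0$ as $n\to\infty$.
\item[\rm(ii)] Let $\varsigma$ be a stopping time. On $\{X(\varsigma)\in K_M\}$, the conditional probability given $\F_\varsigma$ of no regeneration in $(\varsigma,\varsigma+e^{2\sqrt M}]$ is at most $\eps_M$, where $\eps_M\to0$ as $M\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for some $\delta>0$ and all large $M$, the process goes from $K_M$ to $K_{M/2}$ by time $e^{\sqrt M}$ with probability at least $1-M^{-\delta}$.

At time $M^2$, we have $S+I\le M$ and $\ln I\ge-M^3$ with probability at least $1-C/M$, by \eqref{size} and \eqref{drop}. Restart the process there. Put $t_0=M^3$ and $t_j=t_{j-1}^4$ for $1\le j\le j_*=\lfloor\frac13\log_4M\rfloor$, so that $\ln t_{j_*}\le3M^{1/3}\ln M$. The events
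\[
\big\{A(t_{j-1},t_j)+\sigma_2(B_2(t_j)-B_2(t_{j-1}))\ge t_j^{1/3}\big\}
\]
are independent. By Lemma \ref{scale} and $\theta^2\le CH(\theta)$, their probabilities exceed a constant $q>0$. Except with probability $(1-q)^{j_*}+C/M$, one of them occurs and $|B_2(t_i)|\le t_i$ for all $i$. For that $j$,
\[
Y(t_j)\ge t_j^{1/3}-Ct_{j-1}\ge M^3.
\]
By Lemma \ref{refl} with $T=t_{j_*}$, outside a further event of probability $CT^{-2}$, the process is in $K_{M/2}$ when $Y$ attains its maximum over $[0,T]$. This proves the claim.

By iteration, for $M\ge M_0$ and $M_0$ large,
\begin{equation}\label{descend}
\PP_x\{X\text{ enters }K_{M_0}\text{ by time }2e^{\sqrt M}\}\ge1-CM_0^{-\delta},\qquad x\in K_M.
\end{equation}
By \eqref{size} and \eqref{drop}, a process that is in $K_M$ at a stopping time is in $K_{2M}$ at the next integer time, with probability tending to $1$ as $M\to\infty$. Let
\[
\omega_M=\lim_{n\to\infty}\ \sup_{\lambda,\,x\in K_M}\PP_x\{\tau>n\},\qquad\omega=\sup_M\omega_M.
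\]
Then \eqref{descend}, for one large $M_0$, and Lemma \ref{minor} give $\omega<1$. On the other hand,
\[
\PP_x\{\tau>n+n'\}\le\PP_x\{\tau>n\}\sup_{x'\in K_{M'}}\PP_{x'}\{\tau>n'\}+\PP_x\{X(n)\notin K_{M'}\}.
\]
Letting $n'$, $M'$, $n$ tend to infinity in this order gives $\omega_M\le\omega_M\omega$. Hence $\omega_M=0$, which is (i). By (i) and \eqref{descend} with $M_0$ arbitrary, $\sup_{K_M}\PP_x\{\tau>3e^{\sqrt M}\}\to0$. Applying this at time $\lceil\varsigma\rceil$, with $2M$ in place of $M$, gives (ii).
\end{proof}

\subsection{Case 1: $\lambda=0$}
Let $\cM_p$ have the Mittag-Leffler law with moments $\E\cM_p^n=n!/\Gamma(1+n/p)$. In particular, $\cM_2$ is the absolute value of a centered normal variable of variance $2$.

\begin{thm}\label{crit}
Let $\lambda=0$. Then $X$ is Harris recurrent and has no invariant probability measure on $\R_+^{2,\circ}$. For every initial value, the following hold.
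\begin{enumerate}
\item[\rm(i)] $\liminf_{t\to\infty}I(t)=0$ and $\limsup_{t\to\infty}I(t)=\infty$ a.s.
\item[\rm(ii)] The law of $(S(t),I(t))$ converges weakly to $\mu^*\times\delta_0$.
\item[\rm(iii)] With $c_*$ as in \eqref{cstar},
\[
\frac{-\ln I(t)}{(c_*t)^{1/p}}\Rightarrow\cM_p\quad\text{if }\sigma_1^2\ne2\mu,\qquad
\frac{-\ln I(t)}{(\frac12c_*t\ln t)^{1/2}}\Rightarrow\cM_2\quad\text{if }\sigma_1^2=2\mu.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Define $\theta(t)$ by $tH(\theta(t))=1$. Lemmas \ref{scale} and \ref{refl} give $-\theta(t)\ln I(t)\Rightarrow\cR(1)$, with $\ell=0$. By duality, $\cR(t)$ has the law of $\sup_{[0,t]}(-\xi)$. At an independent standard exponential time, this supremum is standard exponential \cite[Corollary VII.2]{Ber}. Scaling then gives $\Gamma(1+n/p)\E\cR(1)^n=n!$. Now (iii) follows from Lemma \ref{eig}(iv).

In particular, $I(t)\to0$ in probability. Thus $\liminf I=0$ a.s., and no invariant probability measure exists. By \eqref{drop}, $\int_{t-s}^tI\to0$ in probability for fixed $s$. By \eqref{voc},
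\[
0\le\hS(t)-S(t)\le\Phi(t-s,t)\hS(t-s)+\beta\hS(t)\int_{t-s}^tI.
\]
The first term on the right has mean at most $(u+\alpha/\mu)e^{-\mu s}$. This proves (ii).

By Lemma \ref{regen}(i), $\tau<\infty$ a.s. from every point. Hence $X$ is Harris recurrent, and $X(n)\in G$ infinitely often. If $I\le N$ on $[0,1]$, then \eqref{voc} gives
\[
\ln N\ge\ln v+\beta e^{-\beta N}\int_0^1\hS_0(s)ds-c_2+\sigma_2B_2(1).
\]
This inequality fails with positive probability, uniformly in $x\in G$. The conditional Borel--Cantelli lemma yields $\limsup I\ge N$ a.s. for every $N$.
\end{proof}

\subsection{Case 2: $\lambda>0$}
By Lemma \ref{eig}, $H$ is strictly convex on $(0,\theta_0]$ and $H'(0+)=0$. For small $\lambda>0$, the function $\Lambda$ thus has a unique minimizer $\theta_*$ and a unique positive zero $\theta_+$, with $\theta_*<\theta_+<\theta_0$. Both tend to $0$ with $\lambda$. Convexity and regular variation give
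\begin{equation}\label{rv}
\lambda\theta_*\sim pH(\theta_*),\qquad\kappa\sim(p-1)H(\theta_*),\qquad\Lambda(\theta_*/2)+\kappa\ge d\kappa
\end{equation}
as $\lambda\downarrow0$, for a constant $d>0$. The proof of the main theorem rests on two propositions. The first gives an exponential moment of $\tau$ at the exponent $\kappa$ itself.

\begin{prop}\label{edge}
Let $W(u,v)=1+v^{-\theta_*}+\kappa(u+v)$. For all small $\lambda>0$,
\[
\E_xe^{\kappa\tau}\le CW(x),\qquad x\in\R_+^{2,\circ}.
\]
\end{prop}

\begin{proof}
Let $C_2=2(2+\alpha)/d$ and
\[
w=C_1V_{\theta_*}-C_2V_{\theta_*/2}+1+\kappa(u+v).
\]
Since $V_{\theta_*/2}\le CV_{\theta_*}^{1/2}$, we can choose $C_1$, independent of $\lambda$, such that $\frac12+\kappa(u+v)\le w\le CW$. If $v\le\kappa^4$, then $g_{\theta_*}\le\beta\kappa^2$. For small $\lambda$, Lemma \ref{eig} and \eqref{rv} therefore give
\[
(L+\kappa)w\le\kappa\big(2+\alpha-\tfrac12\mu_0u-dC_2V_{\theta_*/2}\big)\le0\qquad\text{on }\{v\le\kappa^4\}.
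\]
The last inequality holds because $V_{\theta_*/2}\ge\frac12$ when $u\le2(2+\alpha)/\mu_0$ and $v\le1$. As $\theta_*\ln\kappa\to0$, we also have $W\le6w$ on $\{v\ge\kappa^4\}$. With $\varsigma=\inf\{t\ge0:I(t)\ge\kappa^4\}$, optional stopping yields $\varsigma<\infty$ a.s. and
\begin{equation}\label{hit}
\E_x\big[e^{\kappa\varsigma}W(X(\varsigma))\big]\le CW(x).
\end{equation}

Let $\varsigma_1=\lceil\varsigma\rceil+\lceil1/\kappa\rceil$. We claim that, uniformly as $\lambda\downarrow0$,
\begin{equation}\label{fail}
\E\big[W(X(\varsigma_1));\tau>\varsigma_1\,\big|\,\F_\varsigma\big]\le o(1)W(X(\varsigma)).
\end{equation}
For the term $\kappa(u+v)$, this follows from \eqref{size}. The remaining term $1+I(\varsigma_1)^{-\theta_*}$ has bounded conditional second moment, by Lemma \ref{mom} and \eqref{rv}. If $(S+I)(\varsigma)>\kappa^{-4}$, this suffices, because then $W(X(\varsigma))\ge\kappa^{-3}$. Otherwise $X(\varsigma)\in K_{4\ln(1/\kappa)}$, and we use Lemma \ref{regen}(ii) and the Cauchy--Schwarz inequality.

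By \eqref{hit} and \eqref{fail}, for small $\lambda$,
\[
\E_xe^{\kappa\varsigma_1}\le CW(x),\qquad\E_x\big[e^{\kappa\varsigma_1}W(X(\varsigma_1));\tau>\varsigma_1\big]\le\tfrac12W(x).
\]
Restarting at the integer time $\varsigma_1$ and iterating, we get $\E_xe^{\kappa\tau}\le C\sum_{j\ge0}2^{-j}W(x)$.
\end{proof}

\begin{prop}\label{nozero}
Let $F(z)=\E_\nu e^{z\tau}$. For all small $\lambda>0$, the only solutions of $F(z)=1$ with $\operatorname{Re}z\le\kappa$ are the points of $2\pi i\mathbb Z$.
\end{prop}

\begin{proof}
We work under $\PP_\nu$, along a sequence $\lambda_n\downarrow0$. The quantities $\kappa$, $\theta_*$, and $F$ refer to $\lambda_n$.

\emph{Step 1: scaling limit.} Let $T_n\to\infty$ be integers with $T_nH(\theta_*)\le1$, and define $\theta_n\ge\theta_*$ by $T_nH(\theta_n)=1$. Along a subsequence, $\theta_*/\theta_n\to s\in[0,1]$. The convex functions $y\mapsto T_nH(y\theta_n)$ converge to $y^p$, and hence so do their derivatives. Since $\lambda_n=H'(\theta_*)$,
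\[
\lambda_n\theta_nT_n\to\ell:=ps^{p-1},\qquad k_n:=\kappa T_n\to k:=\ell s-s^p=(p-1)s^p.
\]
Take $\xi$ and $\cR$ as in \eqref{levy}. Let $T_nD_n$ be the first regeneration time greater than $T_n$, and let $D=\inf\{t>1:\cR(t)=0\}$. We claim that
\begin{equation}\label{joint}
\big(D_n,-\theta_n\ln I(tT_n)\big)\Rightarrow(D,\cR(t)),\qquad t>0.
\end{equation}
For $t'>1$, put $\Delta_n=\sup_{[1,t']}Y_n-\sup_{[0,1]}Y_n$, and define $\Delta$ in the same way from $\xi$. As $\xi$ has unbounded variation, $0$ is regular for both half-lines, and $\sup_{[1,t']}\xi-\xi(1)$ has no atoms. Thus, a.s., $\Delta\ne0$, and $D\le t'$ exactly when $\Delta>0$.

Fix $\eps>0$ and note that $\theta_n\ln T_n\to0$. The following statements hold outside events of vanishing probability. If $\Delta_n<-\eps$, Lemma \ref{refl} shows that $X$ avoids $G$ on $[T_n,t'T_n]$, so $D_n>t'$. If $\Delta_n>\eps$, it shows that $X$ visits $K_{C\ln T_n}$ in this interval, so $D_n\le t'+\eps$ by Lemma \ref{regen}(ii). It also gives $-\theta_n\ln I(tT_n)=\sup_{[0,t]}Y_n-Y_n(t)+o(1)$. Now \eqref{joint} follows from Lemma \ref{scale}.

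\emph{Step 2: the variables $e^{k_nD_n}$ are uniformly integrable.} For an integer $t\ge2$, Proposition \ref{edge} and the Markov property give
\[
\E[e^{k_nD_n};D_n>t]\le Ce^{k_nt}\,\E[W(X(tT_n));D_n>t].
\]
Here $\kappa\E(S+I)(tT_n)\to0$, and $I(tT_n)^{-\theta_*}$ is bounded in $L^2$ by Lemma \ref{mom}. By \eqref{joint}, the upper limit of the right side is at most $Ce^{kt}\E[e^{s\cR(t)};D\ge t]$. The same $L^2$ bound at $t=1$ gives $\E e^{s\cR(1)}<\infty$.

Let $\widetilde\PP$ have density $e^{-s\xi(t)+kt}$ up to time $t$. Under $\widetilde\PP$, $\xi$ is a nonzero L\'evy process with mean $\ell-ps^{p-1}=0$, so it oscillates. Hence $\psi_t(y):=\widetilde\PP\{\sup_{[0,t-1]}\xi\le y\}\to0$. On $\{D\ge t\}$, we have a.s. $\cR(t)=\cR(1)-(\xi(t)-\xi(1))$ and $\sup_{[1,t]}\xi-\xi(1)\le\cR(1)$. Therefore
\[
e^{kt}\E[e^{s\cR(t)};D\ge t]\le e^k\,\E\big[e^{s\cR(1)}\psi_t(\cR(1))\big]\to0\qquad(t\to\infty).
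\]
This proves uniform integrability. In particular, $\E e^{kD}<\infty$.

\emph{Step 3: rescaling a root.} Suppose that the proposition fails. Then there are $\lambda_n\downarrow0$ and $z_n\ne0$ with $F(z_n)=1$, $0\le\operatorname{Re}z_n\le\kappa$, and $|\operatorname{Im}z_n|\le\pi$.

Apply Step 2 with $T_n=\lfloor1/H(\theta_*)\rfloor$. Since $\tau\le T_nD_n$, the variables $e^{\kappa\tau}$ are uniformly integrable. As $\tau$ is tight by Lemma \ref{regen}(i), $F(\kappa)\to1$. Consequently
\[
\eps_0(1-\cos\operatorname{Im}z_n)\le F(\operatorname{Re}z_n)-\operatorname{Re}F(z_n)\le F(\kappa)-1\to0,
\]
and so $z_n\to0$.

Now apply Steps 1 and 2 with $T_n=\lfloor\min\{1/|z_n|,1/H(\theta_*)\}\rfloor$. We may assume that $\zeta_n=z_nT_n\to\zeta$, where $|\zeta|\le1$ and $0\le\operatorname{Re}\zeta\le k$. If $\tau_j$ are the regeneration times, then $e^{z_n\tau_j}$ is a martingale in $j$. The first $j$ with $\tau_j>T_n$ is at most $T_n+1$. Optional stopping gives
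\[
\E e^{\zeta_nD_n}=1.
\]
If $\zeta=0$, then $s=1$ and $k>0$. Step 2 then gives $0=\E(e^{\zeta_nD_n}-1)/\zeta_n\to\E D\ge1$, which is absurd. Hence $\zeta\ne0$, and Step 2 gives
\begin{equation}\label{root}
\E e^{\zeta D}=1.
\end{equation}

\emph{Step 4: the limit has no such root.} For $q>0$, let $\varphi(q)$ be the positive solution of $\varphi^p-\ell\varphi=q$. By \cite[Theorem VII.4]{Ber}, the inverse local time of $\cR$ at $0$, suitably normalized, is a subordinator with Laplace exponent $q/\varphi(q)$. It has neither drift nor killing, and $D$ is its first value above $1$. Let $\Pi$ be its L\'evy measure and $\mathcal U$ its potential measure. The compensation formula gives $\mathcal U([0,1])\int_{(1,\infty)}e^{ky}\Pi(dy)\le\E e^{kD}<\infty$. Thus
\[
\Psi(q)=\frac1{\varphi(q)}=\int_0^\infty\frac{1-e^{-qy}}q\,\Pi(dy)
\]
extends holomorphically to $\operatorname{Re}q>-k$, and continuously to the nonzero boundary points of this half-plane. The compensation formula also gives
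\[
\E e^{\zeta D}-1=\zeta\,\Psi(-\zeta)\int_{[0,1]}e^{\zeta y}\,\mathcal U(dy).
\]
Since $|\zeta|\le1$, the integral has positive real part. So \eqref{root} forces $\Psi(-\zeta)=0$.

However, $1=\ell\Psi^{p-1}+q\Psi^p$ for $q>0$. Continue this identity analytically along the segment from $1$ to $-\zeta$, up to the first zero of $\Psi$. Before that zero, we have $1\le\ell|\Psi|^{p-1}+|q||\Psi|^p$. As $p>1$, this prevents $\Psi$ from tending to $0$. The contradiction completes the proof.
\end{proof}

\begin{thm}\label{main}
For every $\lambda>0$, there is a unique invariant probability measure $\pi^*$ on $\R_+^{2,\circ}$, and $P(t,x,\cdot)\to\pi^*$ exponentially fast in the total variation norm $\|\cdot\|$. Moreover, there is $\lambda_0=\lambda_0(\alpha,\beta,\mu,\sigma_1,\sigma_2,r)>0$ such that, for $0<\lambda<\lambda_0$ and every $x\in\R_+^{2,\circ}$,
\begin{gather}
\lim_{t\to\infty}e^{\kappa(\lambda)t}\|P(t,x,\cdot)-\pi^*\|=0,\label{upper}\\
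\lim_{t\to\infty}\frac1t\ln\|P(t,x,\cdot)-\pi^*\|=-\kappa(\lambda).\label{exact}
\end{gather}
As $\lambda\downarrow0$, with $c_*$ as in \eqref{cstar},
\begin{equation}\label{asym}
\kappa(\lambda)\sim\begin{cases}
\lambda^2/(4c_*)&\text{if }\sigma_1^2<2\mu,\\
\lambda^2/\big(4c_*\ln(1/\lambda)\big)&\text{if }\sigma_1^2=2\mu,\\
(a-1)c_*\big(\lambda/(ac_*)\big)^{a/(a-1)}&\text{if }\sigma_1^2>2\mu.
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
In this proof, constants may depend on $\lambda$, $\theta$, and $x$. Formula \eqref{asym} follows from \eqref{rv} and Lemma \ref{eig}(iv).

\emph{Ergodicity.} For any $\lambda>0$, there is $\theta\le\theta_0$ with $\Lambda(\theta)<0$. For each such $\theta$, Lemma \ref{eig}(i) shows that $U_\theta=1+u+v+V_\theta$ satisfies
\begin{equation}\label{drift}
LU_\theta\le-\min\{-\Lambda(\theta),\mu_0/2\}U_\theta+C.
\end{equation}
Every sublevel set of $U_\theta$ lies in some $K_M$. By Lemma \ref{minor}, these sets are small and the chain $X(n)$ is irreducible and aperiodic. By \cite[Theorem 15.0.1]{MT}, the chain is geometrically ergodic, and its invariant law satisfies $\pi^*(U_\theta)<\infty$. By uniqueness, $\pi^*$ is invariant for the process. Put $\delta_t=P(t,x,\cdot)-\pi^*$. Since $\|\delta_t\|$ is nonincreasing, it suffices to bound it from above at integer times.

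\emph{Upper bound.} Choose $\lambda_0$ so that, for $\lambda<\lambda_0$, both propositions apply, $\theta_+<\theta_0$, and $\kappa<\mu_0/2$. Let
\[
Q(w)=\sum_{n\ge0}\PP_\nu\{\tau>n\}w^n,\qquad
N_x(w)=\sum_{n\ge0}\PP_x\{X(n)\in\cdot,\ \tau>n\}w^n.
\]
We have $1-\E_\nu w^\tau=(1-w)Q(w)$. Decomposition at the first and last regeneration times gives, for $|w|<1$,
\[
(1-w)\sum_{n\ge0}P(n,x,\cdot)w^n=(1-w)N_x(w)+\frac{\E_xw^\tau}{Q(w)}N_\nu(w).
\]
By Proposition \ref{edge}, the series $Q$, $N_x$, $N_\nu$, and $\E_xw^\tau$ converge absolutely on $|w|\le e^\kappa$. By Proposition \ref{nozero} and $Q(0),Q(1)>0$, the function $Q$ has no zero on this disc. By Wiener's lemma, the series of $1/Q$ also converges absolutely there. Hence
\[
\sum_ne^{\kappa n}\|P(n+1,x,\cdot)-P(n,x,\cdot)\|<\infty,
\]
which implies \eqref{upper}.

\emph{Lower bound.} Let $\theta\in(\theta_*,\theta_+)$, so that $-\kappa<\Lambda(\theta)<0$. By \eqref{drift},
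\[
|\delta_{t+1}|(U_\theta)\le e^{\Lambda(\theta)}|\delta_t|(U_\theta)+C\|\delta_t\|.
\]
By \eqref{size}, the same inequality holds for $1+u+v$, with the factor $e^{-\mu_0}$. Together with \eqref{upper}, these give
\begin{equation}\label{weighted}
|\delta_t|(V_\theta)\le Ce^{\Lambda(\theta)t},\qquad|\delta_t|(1+u+v)\le Ce^{-\kappa t}.
\end{equation}
The martingale part of $V_\theta(X(t))$ has integrands bounded by $CI^{-\theta}$, which is square integrable by \eqref{drop}. Therefore
\[
\E_xV_\theta(X(t))=e^{\Lambda(\theta)t}V_\theta(x)+\int_0^te^{\Lambda(\theta)(t-s)}\E_xg_\theta(X(s))\,ds.
\]
Letting $t\to\infty$ gives $\pi^*(V_\theta)=-\pi^*(g_\theta)/\Lambda(\theta)$, and then
\[
e^{-\Lambda(\theta)t}\delta_t(V_\theta)\to\chi(\theta):=V_\theta(x)+\frac{\pi^*(g_\theta)}{\Lambda(\theta)}+\int_0^\infty e^{-\Lambda(\theta)s}\delta_s(g_\theta)\,ds.
\]
For complex $\theta$ near $(\theta_*,\theta_+]$, we have $|g_\theta|\le\beta(1+v)\|\eta_\theta\|_{L^1}|\theta|/\operatorname{Re}\theta$. By Lemma \ref{eig}(iii) and \eqref{weighted}, $\Lambda\chi$ is thus holomorphic near this interval. Its value at $\theta_+$ is $\pi^*(g_{\theta_+})>0$. Hence the zeros of $\chi$ in $(\theta_*,\theta_+)$ are isolated.

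Take $\theta$ with $\chi(\theta)\ne0$, and let $\theta'\in(\theta,\theta_+)$. For large $t$, Lemma \ref{eig}(ii), H\"older's inequality, and \eqref{weighted} give
\[
\tfrac12|\chi(\theta)|e^{\Lambda(\theta)t}\le|\delta_t|(V_\theta)\le C\|\delta_t\|^{1-\theta/\theta'}e^{\Lambda(\theta')t\theta/\theta'}.
\]
It follows that
\[
\liminf_{t\to\infty}\frac1t\ln\|\delta_t\|\ge\frac{\theta'\Lambda(\theta)-\theta\Lambda(\theta')}{\theta'-\theta}.
\]
As $\theta'\downarrow\theta$, the right side tends to $\Lambda(\theta)-\theta\Lambda'(\theta)$. This in turn tends to $-\kappa$ as $\theta\downarrow\theta_*$ through points where $\chi\ne0$. Together with \eqref{upper}, this proves \eqref{exact}.
\end{proof}

\section{Discussion and Examples}\label{sec:ex}
\subsection{Discussion}
With the extinction result \cite[Theorem 2.1]{DNDY}, the classification of the model studied there is now complete. The solution is transient, null recurrent, or exponentially ergodic according as $\lambda<0$, $\lambda=0$, or $\lambda>0$. At $\lambda=0$, Theorem \ref{crit} shows that extinction in time average, in the sense of \cite{NS}, cannot be strengthened to almost sure extinction.

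For $\lambda>0$, the estimate in \cite[Theorem 2.2]{DNDY} is $t^q\|P(t,x,\cdot)-\pi^*\|\to0$ for all $q>0$. The first sentence of Theorem \ref{main} is of the type provided by \cite{Ben,HN}, and we do not claim it as new. The contribution lies in \eqref{upper}--\eqref{asym}. For $0<\lambda<\lambda_0$, these show that $e^{ct}\|P(t,x,\cdot)-\pi^*\|$ tends to $0$ if $c\le\kappa(\lambda)$ and to $\infty$ if $c>\kappa(\lambda)$.

One would like \eqref{exact} to hold for every $\lambda>0$. This is false, because large values of $I$ impose a second limit on the rate.

\begin{prop}\label{far}
Fix $\beta,\mu,m,\sigma_1,r$ and $\sigma_2\ne0$. There is $\bar\kappa<\infty$, independent of $\alpha$, such that
\[
\limsup_{t\to\infty}\frac1t\ln\|P(t,x,\cdot)-\pi^*\|\ge-\bar\kappa
\]
for all $x$ whenever $\lambda>0$. On the other hand, $\kappa\to\infty$ as $\alpha\to\infty$. Hence \eqref{upper} and \eqref{exact} fail for large $\alpha$.
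\end{prop}

\begin{proof}
Let $q=1+2c_2/\sigma_2^2$ and $\bar\kappa=2q^2\max\{\sigma_1^2,\sigma_2^2\}$. Then $L(1+u+v)^{2q}\le C+\bar\kappa(1+u+v)^{2q}$, so $\E_xI(n)^{2q}=O(e^{\bar\kappa n})$. Suppose that the upper limit is less than $-\bar\kappa$. By the Cauchy--Schwarz inequality, $\sum_n|\E_xI(n+1)^q-\E_xI(n)^q|<\infty$, and so $\pi^*(v^q)<\infty$. But \eqref{drop} and invariance give $\pi^*(v^q)\ge e^{q\sigma_2^2/2}\pi^*(v^q)$, a contradiction.

By subadditivity,
\[
\kappa\ge-\Lambda(1)\ge-\ln\E\exp\Big\{c_2-\sigma_2B_2(1)-\beta\int_0^1\hS_0(s)ds\Big\}.
\]
Since $\hS_0$ is proportional to $\alpha$, the right side tends to infinity by dominated convergence.
\end{proof}

Our proof gives no numerical value for $\lambda_0$. We have also not determined the rate far above the threshold, or the subexponential factor in \eqref{upper}.

\subsection{Examples}
\begin{example}
Let $\alpha=7$, $\beta=3$, $\mu=1$, $\sigma_1=\sigma_2=1$, and $r=1$, as in the second example of \cite{DNDY}, and let $\rho+\gamma$ vary. Then $a=3$, $c_*=925/2$, and $\lambda=19.5-\rho-\gamma$. At $\rho+\gamma=19.5$, the variable $-\ln I(t)/\sqrt{925\,t}$ converges in law to the absolute value of a standard normal variable. As $\lambda\downarrow0$, the exact rate of convergence is asymptotic to $\lambda^2/1850$.
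\end{example}

\begin{example}
Let $\alpha=\beta=2$, $\mu=1$, $\sigma_1=2$, and $\sigma_2=-1$, with any $r$. Then $a=3/2$, $c_*=16/\sqrt\pi$, and $\lambda=2.5-\rho-\gamma$. At the threshold, $-\ln I(t)/(16t/\sqrt\pi)^{2/3}\Rightarrow\cM_{3/2}$. As $\lambda\downarrow0$, the exact rate of convergence is asymptotic to $\pi\lambda^3/1728$.
\end{example}

\end{document}
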